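# A characterization of free subexponentiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra and Maulik [*Ann. Probab.* **41** (2013) 961–988] introduced free subexponential distributions and proved that they include all distributions with regularly varying tails. In this article, we determine the class completely. A probability measure on $[0,\infty)$ is free subexponential if and only if its tail is asymptotically unchanged by one explicit shift, and it is enough to test a single free convolution power. Among the laws with finite variance, the free subexponential ones are exactly the long-tailed ones. In general, neither the free nor the classical subexponential class contains the other. We also give a necessary and sufficient condition on the whole real line, where two convolution powers suffice and one does not. The proofs use an asymptotic formula for the tail of an arbitrary free convolution power and a rigidity property of local limits of the reciprocal Cauchy transform.

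## 1. Introduction

Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space. If two self-adjoint operators affiliated with $\mathcal A$ are freely independent, then the law of their sum depends only on their individual laws. This defines the free convolution $\boxplus$ of Voiculescu [16] and Bercovici and Voiculescu [6]. The convolution powers of a probability measure $\mu$ on $\mathbb R$ extend to a family $\mu_t=\mu^{\boxplus t}$ indexed by real $t\ge1$; see [15, 1]. We write $\overline\mu(x)=\mu(x,\infty)$ and assume throughout that $\overline\mu(x)>0$ for all $x$. Limits in $x$ are taken as $x\to\infty$.

In classical probability, a law $\mu$ on $[0,\infty)$ is *subexponential* if $\overline{\mu^{*n}}(x)\sim n\overline\mu(x)$ for all $n$. Chistyakov [9] showed that it is enough to check $n=2$, and that such a law is *long-tailed*, that is, $\overline\mu(x+1)\sim\overline\mu(x)$. A tail is *dominatedly varying* if $\overline\mu(x/2)=O(\overline\mu(x))$. It is *consistently varying* if $\lim_{c\uparrow1}\limsup_x\overline\mu(cx)/\overline\mu(x)=1$. Regularly varying tails have both properties. A long-tailed law with dominatedly varying tail is subexponential [11]. We refer to [10] for an account of these classes.

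For $t>1$, consider the property
$$\overline{\mu_t}(x)\sim t\,\overline\mu(x).\tag{$S_t$}$$

**Definition 1.1** (Hazra and Maulik [12]). A probability measure on $[0,\infty)$ is *free subexponential* if it satisfies $(S_n)$ for every integer $n\ge2$.

The free maximum of $n$ free copies of $\mu$, in the sense of Ben Arous and Voiculescu [5], has tail $\min\{1,n\overline\mu\}$. Thus $(S_n)$ is the free principle of one large jump.

The main theorem of [12] says that regular variation of the tail implies free subexponentiality. Chakrabarty, Chakraborty and Hazra [8] showed that a free regular infinitely divisible law with regularly varying tail is tail equivalent to its free Lévy measure. Kitagawa [14] recently extended this to freely infinitely divisible laws with consistently varying absolute tails, which gives $(S_t)$ for such laws on $[0,\infty)$. For arbitrary $\mu$, the same paper compares the absolute tails of $\mu_t$ and $\mu$ up to constant factors and dilations. To our knowledge, no characterization was known, and the question was undecided even for the lognormal and Weibull laws.

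For $x>0$, put $r(x)=x\sqrt{\overline\mu(x)}$. For $\mu$ on $[0,\infty)$, put also
$$m(x)=\int_0^x\overline\mu(\xi)\,d\xi,\qquad h(x)=\int_0^x\frac{x^2\,\overline\mu(\xi)}{(x-\xi+r(x))^2}\,d\xi .$$
Our main result is the following.

**Theorem 1.1.** *For a probability measure $\mu$ on $[0,\infty)$, the following are equivalent:*

(i) *$\mu$ is free subexponential;*

(ii) *$(S_t)$ holds for some $t>1$;*

(iii) *$(S_t)$ holds for all $t>1$;*

(iv) *$\overline\mu(x+h(x))\sim\overline\mu(x)$.*

The criterion simplifies for the usual classes of tails, and it allows a comparison with the classical notion.

**Corollary 1.1.** *Let $\mu$ be a probability measure on $[0,\infty)$.*

(i) *If $\mu$ is free subexponential, then it is long-tailed. The converse holds if $\overline\mu(x)=O(x^{-2})$, and in particular if $\mu$ has finite variance.*

(ii) *If $\overline\mu$ is dominatedly varying, then $\mu$ is free subexponential if and only if $\overline\mu(x+m(x)+r(x))\sim\overline\mu(x)$.*

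(iii) *Some free subexponential law with all moments finite is not subexponential.*

(iv) *For every function $\phi(x)\to\infty$, some subexponential law with $\overline\mu(x)=O(\phi(x)x^{-2})$ is not free subexponential.*

By (i), the lognormal laws and the Weibull laws with shape parameter less than $1$ are free subexponential. By (iv), the bound $O(x^{-2})$ in (i) cannot be relaxed.

In [12], a law on $\mathbb R$ is called free subexponential when its positive part is, and Theorem 1.1 covers that definition. One can instead ask when the convolution powers of the law itself satisfy $(S_t)$. The left tail then matters. Define
$$d(x)=\int_{\mathbb R}\frac{x\,\xi\,(x-\xi)}{(x-\xi)^2+r(x)^2}\,d\mu(\xi).$$

**Theorem 1.2.** *For a probability measure $\mu$ on $\mathbb R$, the following are equivalent:*

(i) *$(S_t)$ holds for all $t>1$;*

(ii) *$(S_t)$ holds for two distinct values of $t>1$;*

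(iii) *both of the following relations hold:*
$$\int_{\mathbb R}\frac{x^2\,d\mu(\xi)}{(x-\xi)^2+r(x)^2}\to1,\tag{1.1}$$
$$\overline\mu(x-d(x))\sim\overline\mu(x).\tag{1.2}$$

The two values in (ii) cannot be reduced to one.

**Proposition 1.1.** *There is a probability measure on $\mathbb R$ which satisfies $(S_2)$, but does not satisfy $(S_t)$ for any other $t>1$.*

Under standard assumptions, the answer on the real line is again simple.

**Corollary 1.2.** *Let $\mu$ be a probability measure on $\mathbb R$ and let $t>1$.*

(i) *If $\overline\mu$ is consistently varying, then $(S_t)$ holds, whatever the left tail.*

(ii) *If $\mu$ has finite variance and nonzero mean, then $(S_t)$ holds if and only if $\mu$ is long-tailed.*

(iii) *If $\mu$ has finite fourth moment and mean zero, then $(S_t)$ holds if and only if $\overline\mu(x+1/x)\sim\overline\mu(x)$.*

For example, the centered Laplace law obeys the free principle of one large jump, although its tail is exponential.

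The argument of [12] expands the Cauchy and Voiculescu transforms nontangentially at infinity and applies Tauberian theorems. We work instead close to the real axis, in windows of width $o(x)$ around a large point $x$. Section 2 introduces the local limits in these windows and states our two tools, Theorems 2.1 and 2.2. Assuming them, we treat the half line in Section 3 and the real line in Section 4. In Section 5, we obtain an asymptotic formula for $\overline{\mu_t}$, valid for every $\mu$, and deduce Theorem 2.1. Theorem 2.2 is proved in Section 6.

## 2. Transforms and their local limits

Section 2.1 recalls the subordination of free convolution powers. Section 2.2 defines local limits, and Section 2.3 states the two main results about them. We always write $s=t-1$.

### 2.1. Cauchy transform and subordination

For $z$ in the upper half plane $\mathbb C^+$, let
$$G_\mu(z)=\int\frac{d\mu(\xi)}{z-\xi},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad K_\mu(z)=z-F_\mu(z).$$
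We omit the subscript when the measure is $\mu$. By the Nevanlinna representation of $F$ (see [6]), $K(z)=o(|z|)$ as $z\to\infty$ nontangentially. Moreover, for some nonzero positive measure $\nu$,
$$\lambda(z):=-\frac{\Im K(z)}{\Im z}=\int\frac{d\nu(\xi)}{|z-\xi|^2},\qquad |K'(z)|\le\lambda(z).\tag{2.1}$$
In particular, $\lambda(x+iy)$ decreases continuously and strictly to $0$ as $y$ increases. Since $\Im F=-|F|^2\,\Im G$, we have
$$\Lambda(x,y):=\int\frac{x^2\,d\mu(\xi)}{(x-\xi)^2+y^2}=\frac{x^2}{|F(x+iy)|^2}\bigl(1+\lambda(x+iy)\bigr).\tag{2.2}$$
For computations, it is convenient to use
$$M_\mu(z)=z^2G_\mu(z)-z,\qquad\text{so that}\qquad K_\mu(z)=\frac{M_\mu(z)}{1+M_\mu(z)/z}.\tag{2.3}$$

We need the following results of Belinschi and Bercovici [1, 2] and Huang [13]. They are all stated in [13, Sections 2–4], and the description of the boundary follows the method of Biane [7].

**Proposition 2.1.** *Fix $t>1$. Let $H(w)=w+sK(w)$ and $v(u)=\inf\{v>0:s\lambda(u+iv)<1\}$. Then $H$ maps*
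$$\Omega=\{w\in\mathbb C^+:\Im H(w)>0\}=\{u+iv:v>v(u)\}$$
*conformally onto $\mathbb C^+$, and its inverse $\omega$ satisfies $F_{\mu_t}=F\circ\omega$. The function $K$ extends continuously to $\overline\Omega$, and $X(u)=H(u+iv(u))$ is an increasing homeomorphism of $\mathbb R$. The measure $\mu_t$ has finitely many atoms.*

It follows that
$$K_{\mu_t}=t\,K\circ\omega,\qquad \omega(z)=z-\frac st K_{\mu_t}(z).\tag{2.4}$$
Since $|K'|\le 1/s$ on $\Omega$, we also have
$$|K(u+iv(u))-K(u+iY)|\le Y/s\qquad\text{for }Y\ge v(u).\tag{2.5}$$

If $\mu$ is concentrated on $[0,\infty)$, then so is $\mu_t$. For compact support this follows from the realization of $\mu_t$ by free compression [15], and the general case follows by truncation. If both measures have finite means, then letting $z=iy\to\infty$ in (2.4) shows that the mean of $\mu_t$ is $t$ times that of $\mu$.

### 2.2. Windows and local limits

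A *window* is a sequence $(x_k,\ell_k)$ with $x_k\to\infty$ and $0<\ell_k=o(x_k)$. We say that $\mu$ has the *local limit* $g$ along the window if
$$g_k(z):=\frac{K_\mu(x_k+\ell_kz)}{\ell_k}\to g(z),\qquad z\in\mathbb C^+.$$
The functions $g_k$ take values in the lower half plane, so they form a normal family. Hence the convergence is locally uniform, and a local limit exists along a subsequence whenever $g_k(i)$ is bounded. By (2.3), we may compute local limits with $M_\mu$ in place of $K_\mu$.

Every local limit has a unique representation
$$g(z)=b-az+\int\Bigl(\frac1{z-\xi}+\frac{\xi}{1+\xi^2}\Bigr)d\rho(\xi),\tag{2.6}$$
where $b\in\mathbb R$, $a\ge0$, and $\rho$ is a positive measure which integrates $(1+\xi^2)^{-1}$. We call $\rho$ the *measure of $g$*. If $g$ takes a real value, then it is constant.

For each $\delta>0$ we have $K(x+i\delta x)=o(x)$. A diagonal argument therefore shows that
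$$\text{every sequence }x_k\to\infty\text{ belongs to a window with local limit }0.\tag{2.7}$$

Given a window, we rescale $\mu$ by setting $\rho_k(B)=(x_k/\ell_k)^2\mu(x_k+\ell_kB)$. Note that $\rho_k(0,\infty)=r(x_k)^2/\ell_k^2$. We write $\rho_k^t$ for the same rescaling of $\mu_t$.

**Lemma 2.1.** *Suppose that $\mu$ has the local limit (2.6). Then $\rho_k\to\rho$ vaguely, and for $y\in\mathbb R$ and $\eta>0$,*
$$\Lambda(x_k+\ell_ky,\ell_k\eta)\to1-\Im g(y+i\eta)/\eta.\tag{2.8}$$
*If $sa<1$, then along a subsequence $\mu_t$ has the local limit $t\,g\circ\Theta$, where $\Theta$ is an analytic self-map of $\mathbb C^+$ with*
$$\Theta(z)+s\,g(\Theta(z))=z.\tag{2.9}$$

*Proof.* We have $F(x_k+\ell_kz)\sim x_k$, so (2.2) gives (2.8). Equivalently,
$$\int\frac{d\rho_k(\xi)}{|z-\xi|^2}\to1+a+\int\frac{d\rho(\xi)}{|z-\xi|^2},\qquad z\in\mathbb C^+.$$
Thus the measures $(1+\xi^2)^{-1}d\rho_k$ have bounded mass. By the uniqueness of the Poisson representation, their only weak limit point on $\mathbb R\cup\{\infty\}$ is $(1+\xi^2)^{-1}d\rho+(1+a)\delta_\infty$. This proves the vague convergence.

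Put $\omega_k(z)=(\omega(x_k+\ell_kz)-x_k)/\ell_k$. Then $\omega_k(z)+sg_k(\omega_k(z))=z$ and $\Im\omega_k(z)\ge\Im z$. If $sa<1$, we can fix $w=iy$, with $y$ large, such that $w+sg(w)\in\mathbb C^+$. For large $k$, Proposition 2.1 gives $\omega_k(w+sg_k(w))=w$. Hence the normal family $(\omega_k)$ has a finite subsequential limit $\Theta$. It satisfies (2.9), and (2.4) identifies the local limit of $\mu_t$. ∎

We say that $\overline\mu$ is *flat* on an interval $J$, along a given window, if
$$\overline\mu(x_k+\ell_ky)\sim\overline\mu(x_k+\ell_ky')\qquad\text{for all }y,y'\in J.$$

**Lemma 2.2.** *Suppose that $\mu$ has the local limit (2.6) and that $r(x_k)^2/\ell_k^2\to\kappa<\infty$. Then $\rho(0,\infty)\le\kappa$. If $\overline\mu$ is flat on $\mathbb R$, then $\rho=0$. Conversely, if $\rho=0$ and $\kappa>0$, then $\overline\mu$ is flat on $\mathbb R$.*

*Proof.* All three claims follow from $\rho_k\to\rho$ and the identity $\rho_k(B)=\rho_k(0,\infty)\,\mu(x_k+\ell_kB)/\overline\mu(x_k)$. ∎

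### 2.3. Transport and rigidity

The first theorem says that an affine local limit moves the tail by an affine map. The errors are relative, however small the tail may be.

**Theorem 2.1.** *Suppose that $\mu$ has the local limit $g(z)=b-az$, with $b$ real and $sa<1$. Put $\Phi(y)=y+sg(y)$. Then, for every $y\in\mathbb R$ and $\varepsilon>0$,*
$$(1-o(1))\,\overline\mu\bigl(x_k+\ell_k(y+\varepsilon)\bigr)\le\frac{\overline{\mu_t}(x_k+\ell_k\Phi(y))}{t}\le(1+o(1))\,\overline\mu\bigl(x_k+\ell_k(y-\varepsilon)\bigr).$$

**Corollary 2.1.** *Under the assumptions of Theorem 2.1, the following hold.*

(i) *If $\overline\mu$ is flat on $\mathbb R$, then $\overline{\mu_t}(x_k)\sim t\overline\mu(x_k)$.*

(ii) *If $(S_t)$ holds, then $\overline\mu$ is flat on every interval on which $g$ has no zero.*

*Proof.* For (i), take $y=\Phi^{-1}(0)$.

For (ii), suppose first that $g(y_0)>0$. Choose $y$ and $\varepsilon$ with $y+\varepsilon<y_0<\Phi(y)$. The lower bound, $(S_t)$ and the monotonicity of $\overline\mu$ give flatness on $[y+\varepsilon,\Phi(y)]$. If $g(y_0)<0$, choose $\Phi(y)<y_0<y-\varepsilon$ and use the upper bound. In both cases $\overline\mu$ is flat near $y_0$, and compactness completes the proof. ∎

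The second theorem identifies the local limits that are compatible with $(S_t)$.

**Theorem 2.2.** *Let $g$ be of the form (2.6), with $\rho(0,\infty)<\infty$.*

(i) *If $g(z-sg(z))=g(z)$ on $\mathbb C^+$ for some $s>0$, then $g$ is a real constant.*

(ii) *Let $0<s_1<s_2$ and $s_2a<1$. Suppose that, for $j=1,2$, an analytic self-map $\Theta_j$ of $\mathbb C^+$ satisfies (2.9) with $s=s_j$, and that the measure of $g\circ\Theta_j$ is $\rho$. Then $\rho=0$.*

To prove an asymptotic relation in $x$, it suffices to verify it along a subsequence of an arbitrary sequence $x_k\to\infty$. We shall pass to subsequences without changing notation.

## 3. Free subexponentiality of measures on the half line

In this section, $\mu$ is concentrated on $[0,\infty)$. We first replace $h$ by a scale which is better suited to local limits. Let
$$I(x,y)=\int_0^x\frac{x^2\,\overline\mu(\xi)}{(x-\xi+y)^2}\,d\xi,$$
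so that $h(x)=I(x,r(x))$. The function $I(x,\cdot)$ is positive, continuous and decreasing, so it has a unique fixed point $\ell=\ell(x)>0$. We claim that
$$(1-o(1))\max\{m(x),r(x)\}\le\ell(x)\le4m(x)+x\sqrt{\overline\mu(x/2)}.\tag{3.1}$$
Splitting the integral at $x/2$ gives $\ell\le4m(x)+x^2\overline\mu(x/2)/\ell$. This implies the upper bound, and hence $\ell(x)=o(x)$. The lower bound then follows from
$$I(x,y)\ge\frac{x^2m(x)}{(x+y)^2}\qquad\text{and}\qquad I(x,y)\ge\frac{r(x)^2}{y}\,\frac{x}{x+y}.\tag{3.2}$$

**Lemma 3.1.** *The following are equivalent:*

(a) *$\overline\mu(x+c\ell(x))\sim\overline\mu(x)$ for some $c>0$;*

(b) *$\overline\mu(x+y\ell(x))\sim\overline\mu(x)$ for all $y\in\mathbb R$;*

(c) *$\overline\mu(x+h(x))\sim\overline\mu(x)$.*

*Proof.* Write $\ell=\ell(x)$, $r=r(x)$ and $x'=x+y\ell$. The number $\eta=\ell(x)/x$ solves
$$\eta=\int_0^1\frac{\overline\mu(xu)}{(1-u+\eta)^2}\,du,$$
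so it is nonincreasing in $x$. For $y\le0$ this gives $\ell(x')\ge(1-o(1))\ell$.

For $y>0$, either $\ell(x')\ge\ell$, or
$$\ell(x')=I(x',\ell(x'))\ge I(x',\ell)\ge I(x,(1+y)\ell)\ge\frac{\ell}{(1+y)^2}.$$
Thus $\ell(x')/\ell(x)$ is bounded below for $y$ in a compact set and $x$ large. Applying (a) finitely many times gives (b).

Assume (b). Splitting the integral for $h$ at $x-\ell$, we get
$$h(x)\le\frac{x^2\overline\mu(x-\ell)}{r}+4I(x,\ell)=(1+o(1))r+4\ell=O(\ell).$$
Hence (c) holds.

Finally, if $r\le\ell$, then $h(x)\ge I(x,\ell)=\ell$. If $r>\ell$, then (3.2) and $r\le x$ give $h(x)\ge r/2>\ell/2$. So (c) implies (a). ∎

**Lemma 3.2.** *Let $x_k\to\infty$ and $\ell_k=\ell(x_k)$. Along a subsequence, $r(x_k)^2/\ell_k^2\to\kappa\in[0,1]$, and $\mu$ has a local limit $g$ with the following properties.*

(i) *If the measure of $g$ is zero, then $g\equiv1-\kappa$.*

(ii) *If $(S_t)$ holds, then $\mu_t$ has the local limit $tg$.*

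*Proof.* Put $T_k(y)=\rho_k(y,\infty)$ for $y\ge-x_k/\ell_k$, and $T_k(y)=0$ otherwise. The definition of $\ell$ and (3.1) give
$$\int_{-\infty}^0\frac{T_k(y)}{(1-y)^2}\,dy=1,\qquad T_k(y)\le T_k(0)\le1+o(1)\quad\text{for }y\ge0.\tag{3.3}$$
By Fubini's theorem,
$$M_\mu(w)=w^2\int_0^\infty\frac{\overline\mu(\xi)}{(w-\xi)^2}\,d\xi,\tag{3.4}$$
and therefore
$$\frac{M_\mu(x_k+\ell_kz)}{\ell_k}=(1+o(1))\int_{\mathbb R}\frac{T_k(y)}{(z-y)^2}\,dy.\tag{3.5}$$
By (3.3), $\int T_k(y)|z-y|^{-2}dy$ is bounded in $k$ for each $z\in\mathbb C^+$. Hence $\kappa$ and $g$ exist along a subsequence.

(i) If $\rho=0$, then $T_k\to\kappa$ locally uniformly. By (3.3),
$$\int_{-\infty}^{-R}\frac{T_k(y)}{(1-y)^2}\,dy\to1-\frac{\kappa R}{1+R}.$$
For fixed $z$ and $y\le-R$, we have $(1-y)^2/(z-y)^2=1+O(1/R)$. The part of the integral in (3.5) over $[-R,R]$ tends to $\kappa\int_{-R}^R(z-y)^{-2}dy=O(1/R)$, and the part over $(R,\infty)$ is $O(1/R)$. Letting $R\to\infty$ gives $g(z)=1-\kappa$.

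(ii) Formula (3.4) also holds for $\mu_t$. Put $\Delta=\overline{\mu_t}-t\overline\mu$ and $w_k=x_k+\ell_kz$. We must show that
$$\frac{w_k^2}{\ell_k}\int_0^\infty\frac{\Delta(\xi)}{(w_k-\xi)^2}\,d\xi\to0.$$
Given $\varepsilon>0$, choose $A$ such that $|\Delta|\le\varepsilon\overline\mu$ on $[A,\infty)$. By (3.3), the range $\xi>A$ contributes $O(\varepsilon)$. The range $\xi\le A$ contributes $\ell_k^{-1}\bigl(\int_0^A\Delta+o(1)\bigr)$.

If $\mu$ has infinite mean, then $\ell_k\to\infty$ by (3.1), and this term tends to $0$. If $\mu$ has finite mean $m_1$, then $\Delta$ is integrable and $\int_0^\infty\Delta=0$. Hence $|\int_0^A\Delta|\le\varepsilon m_1$, while $\liminf\ell_k\ge m_1$. In both cases the claim follows. ∎

*Proof of Theorem 1.1.* Clearly (iii) implies (i), and (i) implies (ii). Let $x_k\to\infty$, and take $\ell_k$, $\kappa$ and $g$ from Lemma 3.2.

Assume (ii). By Lemma 3.2(ii) and the second identity in (2.4), the rescaled subordination functions $\omega_k$ converge to $z-sg(z)$. The first identity in (2.4) then gives $g(z)=g(z-sg(z))$. Since $\rho(0,\infty)\le1$, Theorem 2.2(i) shows that $\rho=0$. Hence $g\equiv1-\kappa$.

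If $\kappa>0$, then $\overline\mu$ is flat on $\mathbb R$ by Lemma 2.2. If $\kappa=0$, it is flat on $\mathbb R$ by Corollary 2.1(ii). This proves condition (b) of Lemma 3.1, and hence (iv).

Assume (iv). By Lemma 3.1, $\overline\mu$ is flat on $\mathbb R$. Lemmas 2.2 and 3.2(i) show that $g$ is a real constant. Corollary 2.1(i) now gives (iii). ∎

*Proof of Corollary 1.1.* By (3.1), $\ell(x)$ is bounded below for large $x$. It is bounded above if $\overline\mu(x)=O(x^{-2})$, and it is comparable to $m(x)+r(x)$ if $\overline\mu$ is dominatedly varying. So (i) and (ii) follow from Theorem 1.1 and Lemma 3.1.

For (iii), let $\overline\mu=e^{-Q}$, where $Q(x)=\int_0^xq$. Here $q=1/j$ on $[4^j,2\cdot4^j]$ for $j\ge1$, and $q=0$ elsewhere. Then
$$Q(4^j)\sim\frac{4^j}{3j},\qquad Q(2\cdot4^j)\sim\frac{4^{j+1}}{3j}.$$
Thus all moments are finite. Since $q\to0$, the law is long-tailed, and it is free subexponential by (i). It is not subexponential, because
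$$\frac{\overline{\mu*\mu}(2\cdot4^j)}{\overline\mu(2\cdot4^j)}\ge\frac{\overline\mu(4^j)^2}{\overline\mu(2\cdot4^j)}\to\infty.$$

For (iv), let $1\le w_j\uparrow\infty$ and $x_j=2^{j/2}w_j$. For $j\ge3$, spread the mass $2^{-j-1}$ uniformly over $[x_j,x_j+w_j]$. These intervals are disjoint. Put the remaining mass at $0$.

This law is long-tailed because $w_j\to\infty$. Its tail is dominatedly varying because $x_{j+2}\ge2x_j$. Hence it is subexponential by [11]. However, $r(x_j)=w_j$ and $\overline\mu(x_j+w_j)=\overline\mu(x_j)/2$, so the condition in (ii) fails. On $[x_j,x_{j+1}]$ we have $x\ge2^{j/2}$ and $x^2\overline\mu(x)\le2w_{j+1}^2$. This is $O(\phi(x))$ if $w_j$ increases slowly enough. ∎

## 4. Measures on the whole real line

On the real line, the right tail no longer determines the affine part of a local limit, and the proof of Lemma 3.2(ii) is not available. We use Theorem 2.2(ii) instead. We first relate $d(x)$ to $K$. Note that (1.1) says that $\Lambda(x,r(x))\to1$.

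**Lemma 4.1.** *If (1.1) holds, then $d(x)=o(x)$ and*
$$K(x+iy)=d(x)+o(y+|d(x)|)\qquad\text{uniformly in }y\ge r(x).$$

*Proof.* Put $z=x+ir(x)$. For $y\ge r(x)$ we have $|G'(x+iy)|\le\Lambda(x,r(x))/x^2$. So, for fixed $\delta>0$,
$$|xG(z)-xG(x+i\delta x)|\le\delta+o(1),\qquad xG(x+i\delta x)\to\frac1{1+i\delta}.$$
Hence $xG(z)\to1$ and $K(z)=o(x)$. By (2.2), $\lambda(z)\to0$, and so $\Im K(z)=o(r(x))$.

Since $\int\xi(z-\xi)^{-1}d\mu(\xi)=G(z)K(z)$, we obtain
$$d(x)=\Re\bigl(xG(z)K(z)\bigr)=K(z)+o\bigl(|K(z)|+r(x)\bigr).$$
Finally, $|K(x+iy)-K(z)|\le y\lambda(z)$ by (2.1). ∎

*Proof of Theorem 1.2.* Trivially, (i) implies (ii).

**(iii) implies (i).** Let $x_k\to\infty$ and $\ell_k=r(x_k)+|d(x_k)|$. We may assume that $d(x_k)/\ell_k\to b\in[-1,1]$. By Lemma 4.1, this is a window and $g_k(i)\to b$. So the local limit is the real constant $b$. By Corollary 2.1(i), it suffices to prove that $\overline\mu$ is flat on $\mathbb R$. If $|b|<1$, this follows from Lemma 2.2.

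Suppose that $|b|=1$, so that $\rho_k(0,\infty)\to0$. Fix $y$ and put $x_k'=x_k+\ell_ky$. Then $r(x_k')^2/\ell_k^2\sim\rho_k(y,\infty)\to0$. Lemma 4.1, applied at the point $x_k'+i\ell_k$, gives $d(x_k')=(b+o(1))\ell_k$. By (1.2) and monotonicity, $\overline\mu$ is flat between $y$ and $y-b/2$. Since $y$ is arbitrary, it is flat on $\mathbb R$.

**(ii) implies (iii).** Suppose that $(S_{t_1})$ and $(S_{t_2})$ hold, with $1<t_1<t_2$. Put $\gamma=1/t_2$ and
$$L(x)=\inf\{y\ge r(x):\ |K(x+iy')|\le\gamma y'\text{ for all }y'\ge y\}.$$
Then $L(x)=o(x)$, and $|K(x+iL(x))|=\gamma L(x)$ whenever $L(x)>r(x)$.

Call a window *admissible* if $\ell_k\ge L(x_k)$. Every admissible window has a local limit $g$ along a subsequence, and $|g(iy)|\le\gamma y$ for $y\ge1$. In particular, $a\le\gamma$ and $(t_2-1)a<1$. Also $\rho_k(0,\infty)\le1$.

*Step 1: along admissible windows, $\rho=0$.* For each $y$, the sequence $\rho_k(y,\infty)$ is bounded. Hence $\rho_k^t(y,\infty)-t\rho_k(y,\infty)\to0$ for $t=t_1,t_2$. By Lemma 2.1, applied to $\mu$ and to $\mu_t$, the corresponding functions $g\circ\Theta_j$ have measure $\rho$. Theorem 2.2(ii) gives $\rho=0$. Thus $g(z)=b-az$, and $|b|\le|g(i)|\le1$.

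*Step 2: along admissible windows, $a=0$.* Suppose that $a>0$. Since $\lambda(x_k+i\ell_k)\to a$, for large $k$ there is $Y_k>\ell_k$ with $\lambda(x_k+iY_k)=a/2$. We have $Y_k=o(x_k)$, because $\lambda(x+i\delta x)\to0$ for each $\delta>0$. By admissibility, $F(x_k+i\ell_k)\sim F(x_k+iY_k)\sim x_k$. So (2.2) gives
$$\int\Bigl(\frac{x_k^2}{(x_k-\xi)^2+\ell_k^2}-\frac{x_k^2}{(x_k-\xi)^2+Y_k^2}\Bigr)d\mu(\xi)\to\frac a2.\tag{4.1}$$

Fix $R>2/a$. For any choice of $y_k\in[\ell_k,Y_k]$, the window $(x_k,y_k)$ is admissible. By Step 1, its subsequential local limits have the form $b'-a'z$, with $|b'|\le1$ and $a'\ge a/2$. They have no zero in $[-2R,-R]$. Since the choice of $y_k$ is arbitrary, Corollary 2.1(ii) shows that for large $k$,
$$\overline\mu(x_k-2Ry)\le2\,\overline\mu(x_k-Ry)\qquad\text{for all }y\in[\ell_k,Y_k].\tag{4.2}$$

We split the integral in (4.1) into four ranges.

- The range $|\xi-x_k|\le R\ell_k$ contributes at most $\rho_k[-R,R]$, which tends to $0$.
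- The range $\xi>x_k+R\ell_k$ contributes at most $\rho_k(0,\infty)R^{-2}\le R^{-2}$.
- The range $R\ell_k<x_k-\xi<RY_k$ is covered by the sets $2^{j-1}R\ell_k\le x_k-\xi<2^jR\ell_k$, where $j\ge1$ and $2^{j-1}\ell_k\le Y_k$. By (4.2), the $j$th set has mass at most $2^j\overline\mu(x_k-R\ell_k)$. So this range contributes at most
$$\frac{\rho_k(-R,\infty)}{R^2}\sum_{j\ge1}\frac{2^j}{4^{j-1}}\le\frac{4+o(1)}{R^2}.$$
- On the range $x_k-\xi\ge RY_k$, the integrand is at most $R^{-2}x_k^2/((x_k-\xi)^2+Y_k^2)$. So this range contributes at most $R^{-2}\Lambda(x_k,Y_k)\le2R^{-2}$ for large $k$.

Hence $a/2\le7R^{-2}$ for every $R>2/a$, which is impossible.

*Step 3: conclusion.* Let $x_k\to\infty$ and $\ell_k=L(x_k)$. By Steps 1 and 2, we may assume that the local limit is a real constant $b$. If $b\ne0$, then $\overline\mu$ is flat on $\mathbb R$ by Corollary 2.1(ii). If $b=0$, then $|g_k(i)|<\gamma$ for large $k$. This forces $\ell_k=r(x_k)$, and flatness follows from Lemma 2.2.

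Splitting the integral at $|\xi-x_k|=R\ell_k$, we get
$$\Lambda(x_k,\ell_k)\le\Lambda(x_k,r(x_k))\le\frac{\mu[x_k-R\ell_k,x_k+R\ell_k]}{\overline\mu(x_k)}+(1+R^{-2})\Lambda(x_k,\ell_k).$$
The fraction tends to $0$ by flatness, and $\Lambda(x_k,\ell_k)\to1$ by (2.8). As $R$ and the sequence $x_k$ are arbitrary, this proves (1.1).

Lemma 4.1 now applies and gives $d(x_k)=O(\ell_k)$. So flatness also proves (1.2). ∎

For the remaining two proofs, we use that a measure with finite mean $m_1$ satisfies
$$M_\mu(w)=m_1+\int\frac{\xi^2}{w-\xi}\,d\mu(\xi).\tag{4.3}$$

*Proof of Corollary 1.2.* A consistently varying tail is flat on $\mathbb R$ along every window. So (i) follows from (2.7) and Corollary 2.1(i).

In (ii), dominated convergence in (4.3) shows that the local limit along $(x_k,1)$ is $m_1\ne0$.

In (iii), let $\sigma^2$ be the variance. By (4.3),
$$wM_\mu(w)=\sigma^2+\int\frac{\xi^3}{w-\xi}\,d\mu(\xi).$$
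Take $w=x+z/x$. The range $\xi\le x/2$ contributes $O(1/x)$. The range $\xi>x/2$ contributes at most $2(\Im z)^{-1}\int_{\xi>x/2}\xi^4d\mu$ in absolute value, which tends to $0$. So the local limit along $(x_k,1/x_k)$ is $\sigma^2\ne0$.

In both cases, Corollary 2.1 shows that $(S_t)$ is equivalent to flatness on $\mathbb R$ along all these windows. By iteration and monotonicity, this is the stated condition. ∎

**Remark 4.1.** With these local limits, Theorem 2.1 also gives exact asymptotics in cases where $(S_t)$ fails. The standard exponential and the standard normal law both satisfy $\overline{\mu_t}(x)\sim te^{t-1}\overline\mu(x)$.

*Proof of Proposition 1.1.* For $j\ge2$, put
$$\beta_j=\frac{2j+1}4,\qquad E_2=100,\qquad E_{j+1}=j\sqrt{\beta_{j+1}}\,E_j.$$
Let $\mu$ give mass $\beta_j/E_j^2$ to the interval $[E_j-2j,E_j]$, distributed according to the semicircle law on that interval. Place the remaining mass at a single point, chosen so that the mean is $-1$. Then $E_j\ge(j-1)!$ and $r(E_j)\sim1/j$.

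The Cauchy transform of the $j$th semicircle law at $E_j+\zeta$ is $(2/j)\varphi(\zeta/j)$, where $\varphi(z)=1+z-\sqrt z\sqrt{z+2}$. We have $|\varphi|\le1$ on $\mathbb C^+$, and $\varphi(z)=1-\sqrt{2z}+O(|z|)$ near $0$.

Fix $\varepsilon>0$, and take $w=E_j+\zeta$ in (4.3), with $|\zeta|\le E_j/2$ and $\Im\zeta\ge\varepsilon/j$. The mass outside the $j$th interval contributes $O(j^2/E_j)$. Replacing $\xi^2$ by $E_j^2$ on the $j$th interval causes an error $O(j^3/E_j)$. By (2.3), uniformly for such $\zeta$,
$$K(E_j+\zeta)=-1+\Bigl(1+\frac1{2j}\Bigr)\varphi(\zeta/j)+o(1/j).\tag{4.4}$$
Thus the local limit along $(E_j,1/j)$ is
$$g(z)=\tfrac12-\sqrt{2z}.$$
By (2.8), $\Lambda(E_j,r(E_j))\sim\Lambda(E_j,1/j)\to2$, so (1.1) fails. In view of Theorem 1.2, it remains to prove $(S_2)$.

Let $x_k\to\infty$. Write $x_k=E_j+\zeta_k$, where $j=j_k$ is chosen to minimize $|\zeta_k|$. Along a subsequence, one of the following cases occurs.

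*Case I: $|\zeta_k|/x_k$ is bounded below.* Then $\overline\mu$ is constant on $[(1-\delta)x_k,(1+\delta)x_k]$ for some $\delta>0$ and all large $k$. We conclude by (2.7) and Corollary 2.1(i).

*Case II: $\zeta_k=o(x_k)$ and $j|\zeta_k|\to\infty$.* By (4.4), for fixed $z$,
$$K(E_j+|\zeta_k|z)=O\bigl(1/j+\sqrt{|\zeta_k|/j}\bigr)=o(|\zeta_k|).$$
So the local limit along $(E_j,|\zeta_k|)$ is $0$. By Theorem 2.1, for $0<\varepsilon<1$, the number $\overline{\mu_2}(x_k)/2$ lies asymptotically between the two values $\overline\mu(E_j+(1\pm\varepsilon)\zeta_k)$.

If $\zeta_k>0$, both values equal $\overline\mu(x_k)$. If $\zeta_k<0$, their ratios to $\overline\mu(x_k)$ lie in $[(1-\varepsilon)^{3/2},(1+\varepsilon)^{3/2}]$. Indeed, the semicircle density at $E_j-u$ is proportional to $\sqrt{u(2j-u)_+}$, so $u^{-3/2}\overline\mu(E_j-u)$ is nonincreasing on $(0,E_j/2)$. Letting $\varepsilon\to0$ gives $\overline{\mu_2}(x_k)\sim2\overline\mu(x_k)$.

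*Case III: $j\zeta_k$ is bounded.* Use the window $(E_j,1/j)$. For $s=1$, equation (2.9) reads $(\sqrt{2\Theta}-1)^2=2z$. Hence $\sqrt{2\Theta}=1+\sqrt{2z}$ and $g\circ\Theta=g-1$. By Lemma 2.1, $\rho_k$ and $\rho_k^t/2$, with $t=2$, converge vaguely to the same measure, which has no atoms. If $R_k\le j$ tends to infinity slowly enough, we therefore have
$$\rho_k^t(j\zeta_k,R_k]-2\rho_k(j\zeta_k,R_k]\to0.$$
Case II gives $\rho_k^t(R_k,\infty)\sim2\rho_k(R_k,\infty)\to2$. Adding the two relations yields $\overline{\mu_2}(x_k)\sim2\overline\mu(x_k)$. ∎

## 5. Tails of free convolution powers

We now prove Theorem 2.1. The function $\psi(\theta)=\theta-\sin\theta\cos\theta$ increases from $0$ to $\pi$ on $[0,\pi]$. Since $\psi'(\theta)=2\sin^2\theta$, there is a constant $C$ such that
$$\psi(\theta)\ge\tfrac23\sin^3\theta\ \text{ on }[0,\pi],\qquad\psi(\theta)\le C\sin^3\theta\ \text{ on }[0,\pi/2].\tag{5.1}$$
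Define
$$\Psi_\mu(z)=\frac1\pi\int\psi\bigl(\arg(z-\xi)\bigr)\,d\mu(\xi),\qquad z\in\mathbb C^+.$$
This is the tail of $\mu$ at $\Re z$, smoothed on the scale $\Im z$. For real $u$, let $\Psi_\mu(u)=\overline\mu(u)+\mu(\{u\})/2$, which is the vertical limit at $u$.

The next identity comes from integrating the subordination relation. Related formulas are known for the logarithmic potential of a free convolution; see, for example, [4].

**Lemma 5.1.** *For $z\in\mathbb C^+$,*
$$\Psi_{\mu_t}(z)=t\,\Psi_\mu(\omega(z))-\frac s\pi\,\psi\bigl(\arg F(\omega(z))\bigr).$$

*Proof.* The function $U_\mu(z)=\int\bigl(\log(z-\xi)-\log|i-\xi|\bigr)d\mu(\xi)$ is a primitive of $G_\mu$. Its imaginary part is $A_\mu(z)=\int\arg(z-\xi)\,d\mu(\xi)$. Differentiating $t\omega-sF(\omega)=z$, we find
$$\bigl(tU_\mu(\omega)-s\log F(\omega)\bigr)'=G(\omega)\bigl(t-sF'(\omega)\bigr)\omega'=G(\omega)=G_{\mu_t}.$$
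Hence $A_{\mu_t}-tA_\mu(\omega)+s\arg F(\omega)$ is constant. By (2.4), $\omega(iy)\sim iy$ as $y\to\infty$, so the constant is $(1-t+s)\pi/2=0$.

For $\theta=\arg w$ we have $\sin\theta\cos\theta=\Im w\,\Re(1/w)$. Therefore
$$\pi\Psi_\mu(z)=A_\mu(z)-\Im z\,\Re G_\mu(z),\qquad\psi(\arg F)=\arg F-\Im F\,\Re G.$$
The lemma follows from these formulas and $\Im z=t\,\Im\omega-s\,\Im F(\omega)$. ∎

On the boundary of $\Omega$, the last term in Lemma 5.1 is always negligible.

**Theorem 5.1.** *Let $\mu$ be any probability measure whose support is unbounded above, and let $t>1$. Then, as $u\to\infty$, we have $X(u)\sim u$ and*
$$\overline{\mu_t}(X(u))\sim t\,\Psi_\mu(u+iv(u)).$$

*Proof.* Write $v=v(u)$ and $w=u+iv$. For every $\delta>0$ we have $\lambda(u+i\delta u)\to0$, so $v=o(u)$. Applying (2.5) with $Y=\delta u$, and then letting $\delta\to0$, gives $K(w)=o(u)$. Thus $X(u)\sim u$ and $F(w)\sim u$.

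In particular, $X(u)$ is not an atom of $\mu_t$ when $u$ is large. Take $z=H(u+iv')$ in Lemma 5.1 and let $v'\downarrow v$. Bounded convergence gives
$$\overline{\mu_t}(X(u))=t\,\Psi_\mu(w)-\frac s\pi\,\psi(\arg F(w)).\tag{5.2}$$
If $v=0$, then $F(w)=(tu-X(u))/s$ is positive, and the last term vanishes.

Now let $u\to\infty$ through points where $v>0$. There $\lambda(w)=1/s$, so $\Im F(w)=(1+1/s)v$. By (5.1) and (2.2),
$$\psi(\arg F(w))=O(v^3/u^3),\qquad\Lambda(u,v)\to1+1/s.\tag{5.3}$$
Fix $\delta\in(0,1)$. By bounded convergence, the range $|\xi-u|>\delta u$ contributes $1+o(1)$ to $\Lambda(u,v)$. So the range $|\xi-u|\le\delta u$ contributes $1/s+o(1)$. On the latter range $|w-\xi|\le2\delta u$ for large $u$, and (5.1) gives
$$\pi\Psi_\mu(w)\ge\frac23\int_{|\xi-u|\le\delta u}\frac{v^3}{|w-\xi|^3}\,d\mu(\xi)\ge\frac{1+o(1)}{3s\delta}\,\frac{v^3}{u^3}.$$
Since $\delta$ is arbitrary, $\psi(\arg F(w))=o(\Psi_\mu(w))$. The result follows from (5.2). ∎

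**Remark 5.1.** Informally, mass far out at $u$ is carried to $X(u)$ by the inverse of the subordination function. The same rule is known to locate the outliers of spiked random matrix models [3].

*Proof of Theorem 2.1.* Put $u_k=x_k+\ell_ky$, $v_k=v(u_k)$ and $w_k=u_k+iv_k$. For every $\eta>0$ we have $\lambda(u_k+i\eta\ell_k)\to a<1/s$. Hence $v_k=o(\ell_k)$. Applying (2.5) with $Y=\eta\ell_k$, and then letting $\eta\to0$, gives $K(w_k)/\ell_k\to g(y)$. Therefore
$$X(x_k+\ell_ky)=x_k+\ell_k\bigl(\Phi(y)+o(1)\bigr).\tag{5.4}$$

We claim that, for every $\varepsilon>0$,
$$(1-o(1))\,\overline\mu(u_k+\varepsilon\ell_k)\le\Psi_\mu(w_k)\le(1+o(1))\,\overline\mu(u_k-\varepsilon\ell_k).\tag{5.5}$$
This is clear when $v_k=0$, so we may assume that $v_k>0$. The lower bound holds because $\arg(w_k-\xi)\to\pi$ uniformly for $\xi>u_k+\varepsilon\ell_k$.

For the upper bound, split the integrals defining $\Psi_\mu$ and $\Lambda$ at $u_k-\varepsilon\ell_k$. By (5.1),
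$$\Psi_\mu(w_k)\le\overline\mu(u_k-\varepsilon\ell_k)+C\,\frac{v_k}{\varepsilon\ell_k}\,\frac{v_k^2}{u_k^2}\,\Lambda(u_k,v_k).\tag{5.6}$$
Also, for every $\eta>0$,
$$\Lambda(u_k,v_k)\le\frac{u_k^2}{v_k^2}\,\overline\mu(u_k-\varepsilon\ell_k)+(1+\eta^2)\,\Lambda(u_k,\eta\varepsilon\ell_k).$$
By (5.3), the left side tends to $1+1/s$. By (2.8), the last term tends to $(1+\eta^2)(1+a)$, which is smaller than $1+1/s$ when $\eta$ is small. Hence
$$v_k^2/u_k^2=O\bigl(\overline\mu(u_k-\varepsilon\ell_k)\bigr).$$
Since $v_k=o(\ell_k)$, inequality (5.6) now proves (5.5).

Finally, $\Phi$ is strictly increasing. By (5.4), for large $k$,
$$X\bigl(x_k+\ell_k(y-\varepsilon/2)\bigr)<x_k+\ell_k\Phi(y)<X\bigl(x_k+\ell_k(y+\varepsilon/2)\bigr).$$
Apply Theorem 5.1 and (5.5) at the points $y\pm\varepsilon/2$, with $\varepsilon/2$ in place of $\varepsilon$. The monotonicity of $\overline{\mu_t}$ completes the proof. ∎

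## 6. Rigidity of local limits

It remains to prove Theorem 2.2. We use twice that a nonzero measure with $\rho(0,\infty)<\infty$ cannot be periodic.

*Proof of Theorem 2.2(i).* Put $\beta=g(i)$. If $\beta$ is real, then $g$ is a real constant. Suppose that $\Im\beta<0$. By induction, $g(z_n)=\beta$ at the points $z_n=i-ns\beta$. These points violate the Blaschke condition, since
$$\sum_n\frac{\Im z_n}{1+|z_n|^2}=\infty.$$
Hence the bounded analytic function $1/(g-i)$ is constant, and $g\equiv\beta$. But then $\rho$ is a positive multiple of Lebesgue measure, a contradiction. ∎

*Proof of Theorem 2.2(ii).* Suppose that $\rho\ne0$, and put $f(z)=g(z)+az$. Then $\Im f<0$, and $f(z)=o(|z|)$ as $z\to\infty$ nontangentially. Since $\rho$ is not periodic, $f$ has no nonzero real period. In particular, it is not constant.

Let $(s,\Theta)$ be either of the pairs $(s_j,\Theta_j)$. The functions $g\circ\Theta$ and $g$ have the same measure, so they differ by an affine function with real coefficients. By (2.9), there are real $p,q$ with
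$$\Theta(z)=pz+q-sf(z).$$
Since $\Im\Theta(z)\ge\Im z$, we have $p\ge1$. Equation (2.9) can be written as $(1-sa)\Theta+sf(\Theta)=z$. Letting $z=iy\to\infty$ determines $p$, and solving for $f(\Theta)$ then gives
$$p=\frac1{1-sa},\qquad f\circ\Theta=\frac{f-q/s}{p}.\tag{6.1}$$
We write $\Theta^n$ for the $n$th iterate of $\Theta$.

*Case I: $a=0$.* Here $p=1$. For some real $\beta_j$ we have $f\circ\Theta_j=f+\beta_j$ and $\Theta_j(z)=z-s_j(f(z)+\beta_j)$. Consequently,
$$f\circ\Theta_1\circ\Theta_2=f\circ\Theta_2\circ\Theta_1,\qquad\Theta_1\circ\Theta_2-\Theta_2\circ\Theta_1=s_2\beta_1-s_1\beta_2.$$
The maps $\Theta_j$ are injective by (2.9), and hence open. By analytic continuation, $s_2\beta_1-s_1\beta_2$ is a period of $f$, so it vanishes. Thus $\beta_j=\delta s_j$ for some real $\delta$. By induction, with $S=ns_j$,
$$f(\Theta_j^n(z))=f(z)+\delta S,\qquad\Theta_j^n(z)=z-Sf(z)-\frac\delta2S(S+s_j).\tag{6.2}$$

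By Dirichlet's approximation theorem, there are integers $n_{1,k},n_{2,k}\to\infty$ with $n_{1,k}s_1-n_{2,k}s_2\to0$. Put $S_k=n_{1,k}s_1$, and define
$$f_k(\zeta)=f\Bigl(S_k\zeta-\frac\delta2S_k^2\Bigr)-\delta S_k,\qquad\zeta_{j,k}(z)=\frac{\Theta_j^{n_{j,k}}(z)+\delta S_k^2/2}{S_k}.$$
By (6.2), for $j=1,2$ and every $z\in\mathbb C^+$,
$$\zeta_{j,k}(z)\to-f(z)-\frac{\delta s_j}2\in\mathbb C^+,\qquad f_k(\zeta_{j,k}(z))\to f(z).$$
The $f_k$ form a normal family, so they have a finite subsequential limit $f_\infty$. It satisfies $f_\infty(-f(z)-\delta s_j/2)=f(z)$. Since the range of $f$ is open, $f_\infty(\zeta)=-\zeta-\delta s_j/2$ for both values of $j$. Hence $\delta=0$. But then $g(z-s_1g(z))=g(z)$, and part (i) gives $\rho=0$, a contradiction.

*Case II: $a>0$.* Now $p>1$. By (6.1), we can subtract a real constant from $f$ to obtain a function $\tilde f$ with $\tilde f\circ\Theta=\tilde f/p$. For a suitable real $z_*$, we then have $\Theta(z)-z_*=p(z-z_*)-s\tilde f(z)$. Put
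$$c=\frac{sp}{p^2-1}=\frac{1-sa}{a(2-sa)},\qquad V(z)=z-z_*-c\tilde f(z).$$
Then $\Im V>0$ and $V\circ\Theta=pV$.

Fix $z\in\mathbb C^+$ and let $z_n=\Theta^n(z)$. We have $\tilde f(z_n)=p^{-n}\tilde f(z)$ and $z_n=p^nV(z)+O(1)$. So $z_n\to\infty$ nontangentially, and
$$z_n\tilde f(z_n)\to V(z)\tilde f(z).\tag{6.3}$$
In particular,
$$\int\frac{(\Im z_n)^2}{|z_n-\xi|^2}\,d\rho(\xi)=-\Im z_n\,\Im\tilde f(z_n)$$
is bounded. By Fatou's lemma, $\rho$ is finite. Then $\tilde f$ differs from the Cauchy transform $G_\rho$ by a constant, and this constant is zero because both functions tend to $0$ along $z_n$. Since $z_nG_\rho(z_n)\to\rho(\mathbb R)$, relation (6.3) becomes
$$(z-z_*)G_\rho(z)-c\,G_\rho(z)^2=\rho(\mathbb R),\qquad z\in\mathbb C^+.$$

This identity holds for both $s=s_1$ and $s=s_2$, with constants $z_*$ and $c$ depending on $s$. The two values of $c$ are different, because $c$ is strictly decreasing in $s$. Subtracting the two identities and dividing by $G_\rho$ shows that $G_\rho$ is a real constant. This contradicts $\rho\ne0$ and completes the proof. ∎
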